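\documentclass[10pt,a4paper]{article}

\usepackage{amsmath, amsthm, amssymb, stmaryrd}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\tT}{\mathsf{tt}}
\newcommand{\tF}{\mathsf{ff}}
\newcommand{\linapp}[2]{\langle#1\rangle\,#2}
\newcommand{\bag}[1]{\overline{#1}}
\newcommand{\hprob}[2]{\mathcal{P}(#1\twoheadrightarrow#2)}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\inc}{\mathsf{inc}}
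\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\amp}{\mathbin{\&}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\law}{\mathcal{L}}

\title{On the Equivalence Problem for Probabilistic B\"ohm Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine, order by order, when equality of probabilistic B\"ohm
  trees, or equivalently of Taylor normal forms, can be decided for
  simply typed recursive programs. Comparing a probabilistic recursion
  scheme of order $m$ with one of order $n$ is decidable if and only if
  $m+n\leq 1$. In particular, S\'enizergues' theorem on
  \emph{first-order} schemes fails in the presence of a fair coin. For
  schemes with \emph{bounded duplication}, of arbitrary order, the
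  problem is decidable when $m=0$ or $n=0$, and $\Pi^0_1$-complete
  otherwise.
\end{abstract}

\section{Introduction}

The B\"ohm tree of a program records what the program outputs and
forgets how it computes. For simply typed programs with recursion, also
known as \emph{recursion schemes}, deciding whether two programs have
the same tree is one of the oldest problems in semantics. At order one
it amounts to the equivalence problem for deterministic pushdown
automata~\cite{C78}, which S\'enizergues proved decidable~\cite{S01}. A
scheme of \emph{any} order can be compared with a finite-state one,
thanks to Ong's model checking theorem~\cite{O06}. The general problem
has only recently been shown undecidable, at order four, by Xiao and
Sun~\cite{XS26}.

B\"ohm trees also make sense for probabilistic
$\lambda$-terms~\cite{L18}. Dal Lago and Leventis~\cite{DL19} extended
the Taylor expansion of Ehrhard and Regnier~\cite{ER08} to these terms,
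and proved that two of them have the same tree exactly when their Taylor
normal forms have the same coefficients. An equation between infinite
nested distributions thus becomes a countable family of equations
between real numbers.

Can these equations be \emph{checked}? For untyped terms they cannot, so
the question belongs to probabilistic recursion schemes~\cite{KDG20},
and this paper answers it for every pair of orders. The most surprising
case is order one. There, each Taylor coefficient is a computable
algebraic number, and the deterministic problem is decidable. We show
that equivalence is nevertheless \emph{undecidable}. This holds against
one fixed program, which is tail recursive, terminates almost surely,
and has a tree of depth two. In the other direction, we turn the Taylor
expansion into an algorithm which compares any first-order scheme with
any finite-state one. The algorithm works at all orders, provided that
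duplication is bounded in the sense of linear logic.

How much of this was known? Kobayashi, Dal Lago and Grellois proved that
almost sure termination is undecidable at order two~\cite{KDG20}, and
this supplies one case of our classification. Termination is decidable
at order one~\cite{EY09}, for affine schemes~\cite{LMO22}, and for
bounded ones~\cite{DFP26}. Our algorithm extends these results from
termination to the whole tree. Bisimilarity of probabilistic pushdown
automata is decidable, both against finite systems~\cite{BKS08} and in
general~\cite{FJKW12}, but in that setting each random transition
carries a visible action. In a B\"ohm tree choices are silent, and a
node may have infinite support. Silent steps are known to make
\emph{nondeterministic} pushdown bisimilarity undecidable~\cite{JS08}.
That argument compares sets of successors, whereas we have to match
their probabilities exactly.

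Our reduction owes an idea to Boiret, Pi\'orkowski and
Schmude~\cite{BPS18}, who let a counter machine guess the outcome of its
tests and use polynomials with prescribed roots to annihilate the wrong
guesses. Xiao and Sun implement this idea by storing polynomials in
higher-order parameters. A first-order scheme has no such parameters.
Here the polynomial is never stored: it is the \emph{difference between
the distributions} of two families of runs.

An informal account of this mechanism follows.
Section~\ref{sec:schemes} introduces schemes and their Taylor
coefficients. Sections~\ref{sec:counters} and~\ref{sec:undec} prove
undecidability. Section~\ref{sec:bounded} shows how to compute with the
coefficients of bounded schemes, and Section~\ref{sec:finite} gives the
algorithm and the classification.

\subsection*{Computing by Cancellation, Informally}
Let $\tT$, $\tF$ and $f$ be free variables, and let $\oplus$ be fair
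choice. The terms $(f\,\tT)\oplus(f\,\tF)$ and $f\,(\tT\oplus\tF)$ have
different B\"ohm trees. The first passes to $f$ a coin whose bias is $1$
or $0$, and the second a coin of bias $\frac12$. The resource term
$\linapp{f}{[\tT^j]}$ tosses this coin $j$ times, and so measures the
$j$-th moment of the bias. The two terms are separated at $j=2$. With
recursion, infinitely many biases may occur. Under the rule
\[F\,x=(f\,x)\oplus F\,(x\oplus\tF),\]
the term $F\,\tT$ produces the bias $2^{-n}$ with probability
$2^{-n-1}$.

A call-by-name parameter is therefore a numerical register. It can be
averaged with other registers, but it \emph{cannot be tested}. We obtain
tests by cancellation. At each step the program applies one of two
affine maps, marked $+$ and $-$, and remembers the product of the marks.
Suppose that an increment sends the point $(0,0)$ to $(0,0)$ or to
$(1,0)$, and that the guess ``the counter is zero'' sends $(a,b)$ to
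$(0,b)$ or to $(0,b+1)$. After an increment followed by this wrong
guess, each of $(0,0)$ and $(0,1)$ is reached once with each sign. The
sign then has no observable effect. We will choose the maps so that this
happens precisely when some guess is wrong.

\subsection*{Notations}
Finite multisets are written $[s_1,\dots,s_n]$, and $[s^j]$ consists of
$j$ copies of $s$. Products over multisets count multiplicities. In
$[0,\infty]$ we set $0\cdot\infty=0$. If variables carry positive
weights, the weighted degree of a monomial is the sum of the weights of
its factors, and that of a polynomial is the maximum over its monomials.

\section{Probabilistic Recursion Schemes}\label{sec:schemes}
Our schemes are those of~\cite{KDG20}, except that they may output
symbols of any arity. This section relates them to the untyped calculus
of~\cite{DL19}.

\subsection{The Basics}
Simple types are built from the ground type $o$, which has order $0$.
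The order of $A\to B$ is the maximum of the order of $B$ and of one plus
the order of $A$. We consider a finite set $\Sigma$ of \Def{terminals},
a terminal of arity $k$ having the type $o\to\dots\to o\to o$ with $k$
arguments.

\begin{definition}
  \Def{Terms} are built from terminals, typed nonterminals and typed
  parameters by well-typed application and by choices $M\oplus_pN$,
  where $M,N$ have type $o$ and $p\in[0,1]$ is rational. A
  \Def{program} is a term of type $o$ without parameters. A
  \Def{scheme} consists of finitely many nonterminals, an initial
  program, and for each nonterminal $F$ one rule
  $F\,x_1\dots x_k=R_F$, where both sides have type $o$ and the
  parameters of $R_F$ are among $x_1,\dots,x_k$. A scheme is \Def{of
  order $n$} if the types of its nonterminals have order at most $n$.
\end{definition}

We write $\oplus$ for $\oplus_{1/2}$. The program $F\,\vec N$ reduces to
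$R_F[\vec N/\vec x]$, and $M\oplus_pN$ reduces to $M$ or to $N$, with
probabilities $p$ and $1-p$. All other programs are \Def{head normal
forms} $a\,N_1\dots N_k$, with $a\in\Sigma$. The probability that $M$
reaches the head normal form $h$ is written $\hprob Mh$. When
$\hprob{M}{a\,N_1\dots N_k}>0$ we call each $N_i$ a \Def{child} of $M$.
The \Def{descendants} of $M$ are $M$, its children, their children, and
so on.

A program can be read as an untyped probabilistic $\lambda$-term whose
free variables are the terminals. If the nonterminals are
$F_1,\dots,F_r$, let
$A_i=\lambda g_1\dots g_r\,\vec x.R_{F_i}[g_j\,g_1\dots g_r/F_j]_{j\leq r}$
and replace $F_i$ by $A_i\,A_1\dots A_r$. Unfolding a rule is then a
nonempty deterministic sequence of head reductions. In this way each
program $M$ has a probabilistic B\"ohm tree and a Taylor normal form
$\mathrm{nf}(M^*)$.

\begin{definition}
  Two programs are \Def{equivalent}, written $M\simeq N$, if they have
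  the same probabilistic B\"ohm tree. The problem $\Eq(m,n)$ asks, given
  a scheme of order $m$ and a scheme of order $n$ over the same
  terminals, whether their initial programs are equivalent.
\end{definition}

\subsection{Taylor Coefficients}
We will only access B\"ohm trees through the following numbers.

\begin{definition}
  \Def{Resource terms} over $\Sigma$ are the finite expressions
  $s=\linapp{a}{\bag s_1\dots\bag s_k}$, where $a\in\Sigma$ has arity
  $k$ and each $\bag s_i$ is a finite multiset of resource terms. When
  $k=0$ we just write $a$. The \Def{size} of $s$ is its number of
  occurrences of terminals. By induction on $s$ we set
  \begin{equation}\label{eq:mu}
    \mu_s(M)=\sum_{N_1,\dots,N_k}\hprob{M}{a\,N_1\dots N_k}
      \prod_{i=1}^k\prod_{u\in\bag s_i}\mu_u(N_i)\ \in[0,1].
  \end{equation}
  A set of resource terms is \Def{closed} if, together with $s$, it
  contains the elements of each $\bag s_i$.
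\end{definition}

The number $\mu_s(M)$ is the probability of success of the resource
B\"ohm test corresponding to $s$. On programs, the results
of~\cite[Sections~4.3 and~7]{DL19} specialise as follows.

\begin{theorem}[Dal Lago and Leventis]\label{thm:DL}
  The coefficient of $s$ in $\mathrm{nf}(M^*)$ is
  $\mu_s(M)/\mathrm m(s)$, where $\mathrm m(s)$ is a positive integer
  depending only on $s$. We have $M\simeq N$ iff $\mu_s(M)=\mu_s(N)$ for
  all $s$. In that case $M$ and $N$ are contextually equivalent, i.e.\
  they converge with the same probability in every untyped context.
\end{theorem}

The last implication can be reversed on programs, so our results are
also about contextual equivalence. This is an easy case of probabilistic
separation~\cite{L18}.

\begin{proposition}
  If two programs $M$ and $N$ are contextually equivalent, then
  $M\simeq N$.
\end{proposition}
\begin{proof}
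  Let $\Sigma=\{a_1,\dots,a_n\}$ and let $\theta$ replace $a_i$, of
  arity $k$, by $\lambda x_1\dots x_k\,z_1\dots z_n.z_i\,x_1\dots x_k$.
  Given $s=\linapp{a_i}{\bag s_1\dots\bag s_k}$, list the pairs $(j,u)$
  with $u\in\bag s_j$ as $(j_1,u_1),\dots,(j_l,u_l)$. Put
  \[K_s=\lambda y.y\,B_1\dots B_n,\qquad
    B_i=\lambda x_1\dots x_k.K_{u_1}x_{j_1}(\dots(K_{u_l}x_{j_l}\,I)\dots),\]
  where $I=\lambda x.x$ and the other $B_{i'}$ are diverging terms. By
  induction on $s$, the term $K_s\,(M\theta)\,\vec P$ head reduces to
  $I\,\vec P$ with probability $\mu_s(M)$, and diverges otherwise. So
  $\mu_s(M)$ is the probability of convergence of $M$ in a context which
  depends only on $s$.
\end{proof}

\section{Counter Machines and Signed Sums}\label{sec:counters}
This section contains the arithmetic behind our reduction, and does not
involve schemes.

\subsection{Counter Graphs}
\begin{definition}
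  A \Def{counter graph} is a finite directed graph whose edges are
  labelled by \Def{operations} $\inc_i$, $\dec_i$, $\zero_i$, for
  $i\in\{1,2\}$. It has an initial vertex $\init$ and a final vertex
  $\fin$. No edge leaves $\fin$, and one or two edges leave each other
  vertex. A path from $\init$ is \Def{complete} if it ends in $\fin$. It
  is \Def{legal} if, when its operations are executed on two counters
  starting from $(0,0)$, the decrement $\dec_i$ only occurs while
  counter $i$ is positive, and the test $\zero_i$ only while it is zero.
\end{definition}

\begin{lemma}\label{lem:minsky}
  There are a counter graph and a computable sequence
  $(\pi_n)_{n\in\Nat}$ of paths from $\init$ with the following
  properties. Each $\pi_n$ has at most one legal complete extension,
  such an extension ends with both counters at zero, and the set of
  those $n$ for which it exists is $\Sigma^0_1$-complete.
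\end{lemma}
\begin{proof}
  By~\cite[Chapter~14]{M67}, there is a deterministic two-counter
  machine for which the set of $n$ such that it halts from $(2^n,0)$ is
  $\Sigma^0_1$-complete. Make it empty its counters before halting. Its
  control graph is a counter graph, each conditional decrement giving
  two edges labelled $\zero_i$ and $\dec_i$. Add a new initial vertex,
  with an $\inc_1$ loop and a $\zero_2$ edge to the old one. The path
  $\pi_n$ takes the loop $2^n$ times and then this edge.
\end{proof}

We fix this graph until the end of Section~\ref{sec:undec}.

\subsection{Cancellation}
\begin{definition}\label{def:maps}
  To each edge $e$ we associate two affine maps $g_e^+$ and $g_e^-$ on
  the points $z=(a_1,a_2,b)$ of $\Int^3$. If $e$ operates on counter
  $i$, they fix $a_{3-i}$ and send $(a_i,b)$ to:
  \[\begin{array}{c|ccc}
      &\inc_i&\dec_i&\zero_i\\\hline
    g_e^+&(a_i,\ b+a_i)&(a_i-1,\ b)&(0,\ b)\\
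    g_e^-&(a_i+1,\ b+a_i)&(a_i-1,\ b-a_i)&(0,\ b+1)
  \end{array}\]
  For a path $\rho=e_1\dots e_t$ from $\init$ and for
  $\sigma\in\{+,-\}^t$, let
  $z(\rho,\sigma)=g_{e_t}^{\sigma_t}\circ\dots\circ g_{e_1}^{\sigma_1}(0,0,0)$,
  and let $\sgn(\sigma)\in\{1,-1\}$ be the product of the signs. Writing
  $X^z$ for the monomial $Y_1^{a_1}Y_2^{a_2}q^b$, the \Def{signed sum}
  of $\rho$ is the Laurent polynomial
  \[W_\rho=\sum_{\sigma\in\{+,-\}^t}\sgn(\sigma)\,X^{z(\rho,\sigma)}.\]
\end{definition}

A counter holding $n$ is represented by the classical $q$-shifted
factorial $\psi_n(Y)=\prod_{j=0}^{n-1}(1-q^jY)$, with $\psi_0=1$. A
decrement acts on it as a $q$-derivative (see e.g.~\cite{GR04}).

\begin{proposition}\label{prop:cancel}
  If $\rho$ is legal and leads to the counter values $(n_1,n_2)$, then
  \[W_\rho=R(q)\,\psi_{n_1}(Y_1)\,\psi_{n_2}(Y_2)\]
  for some nonzero $R\in\Int[q,q^{-1}]$. If $\rho$ is not legal, then
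  $W_\rho=0$.
\end{proposition}
\begin{proof}
  Let $T_e$ be the linear operator sending $X^z$ to
  $X^{g_e^+(z)}-X^{g_e^-(z)}$. The empty path has signed sum $1$, and
  $W_{\rho e}=T_eW_\rho$. Suppose that $e$ operates on counter $i$, write
  $Y$ for $Y_i$, and leave the other variables implicit. By inspection
  on monomials, $T_e$ sends $P(Y)$ to
  \[(1-Y)\,P(qY),\qquad Y^{-1}\bigl(P(Y)-P(q^{-1}Y)\bigr),\qquad(1-q)\,P(1)\]
  for $\inc_i$, $\dec_i$ and $\zero_i$ respectively. In particular it
  commutes with multiplication by Laurent polynomials in $q$ and
  $Y_{3-i}$, so it suffices to compute it on $\psi_n(Y)$.
  \begin{itemize}
  \item For $\inc_i$ we get $(1-Y)\psi_n(qY)=\psi_{n+1}(Y)$.
  \item For $\dec_i$ we get $0$ if $n=0$. If $n\geq1$, then
    $\psi_n(Y)=(1-q^{n-1}Y)\psi_{n-1}(Y)$ and
    $\psi_n(q^{-1}Y)=(1-q^{-1}Y)\psi_{n-1}(Y)$. We get
    $(q^{-1}-q^{n-1})\psi_{n-1}(Y)$, and the first factor is nonzero.
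  \item For $\zero_i$ we get $(1-q)\psi_0(Y)$ if $n=0$. If $n\geq1$ we
    get $0$, since $1-Y$ divides $\psi_n(Y)$.
  \end{itemize}
  Legal steps thus preserve the stated form. The first illegal step
  yields $0$, and so do all later steps, by linearity.
\end{proof}

\section{Implementing Signed Sums as First-Order Schemes}\label{sec:undec}
\subsection{Coins}
The maps $g_e^\pm$ have negative coefficients and unbounded orbits,
while a scheme can only take convex combinations. We bridge this gap by
a variant of Turakainen's encoding of matrices as stochastic
matrices~\cite{T69}. From now until the end of this section, the
terminals are $f$, of arity one, and the constants $\tT$ and $\tF$.

\begin{definition}
  A \Def{coin} is a program $C$ built from $\tT$, $\tF$ and $\oplus$.
  Its \Def{bias} is $\beta(C)=\hprob C\tT$. For $z=(a_1,a_2,b)$, let
  $\hat z=(a_1,a_2,b,1,-a_1-a_2-b-1)$. Five coins $C_1,\dots,C_5$
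  \Def{represent $z$ at time $t$} if
  \[\beta(C_i)=\tfrac12+\tfrac12\,64^{-t}\,\hat z_i\qquad(1\leq i\leq5).\]
\end{definition}

For instance,
$\vec C^{\,0}=(\tT\oplus\tF,\ \tT\oplus\tF,\ \tT\oplus\tF,\ \tT,\ \tF)$
represents $(0,0,0)$ at time $0$.

\begin{lemma}\label{lem:coins}
  For each edge $e$ and sign $\epsilon$ there is a tuple
  $\vec U_e^\epsilon$ of five terms, built from $x_1,\dots,x_5$, $\tT$,
  $\tF$ and $\oplus$, with the following property. If $\vec C$
  represents $z$ at time $t$, then $\vec U_e^\epsilon[\vec C/\vec x]$
  represents $g_e^\epsilon(z)$ at time $t+1$.
\end{lemma}
\begin{proof}
  Let $y=g_e^\epsilon(z)$. The first four coordinates of $\hat y$ are
  linear forms in $\hat z$ with coefficients in $\{-1,0,1\}$, and the
  fifth is minus their sum. Hence $\hat y=A\hat z$ for an integer matrix
  $A$, independent of $z$, with $|A_{ij}|\leq4$. The coordinates of
  $\hat z$ sum to zero, so we also have $\hat y=B\hat z$, where
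  $B_{ij}=A_{ij}+4\in\{0,\dots,8\}$.

  Let the $i$-th term be a complete binary tree of fair choices with
  $64$ leaves. For each $j$, label $B_{ij}$ of the leaves by $x_j$. This
  uses at most $40$ leaves, and we label the others by $\tT\oplus\tF$.
  After substitution, the bias of this term is
  \[\tfrac12+\tfrac1{64}\sum_jB_{ij}\bigl(\beta(C_j)-\tfrac12\bigr)
    =\tfrac12+\tfrac12\,64^{-t-1}\,\hat y_i.\qedhere\]
\end{proof}

\subsection{The Scheme}
The scheme walks at random through the counter graph, with no regard for
legality. It carries a \emph{mode}, which either tracks the product of
the signs or has been set to $0$.

\begin{definition}\label{def:scheme}
  For each vertex $\ell$ and mode $m\in\{-1,0,1\}$ we take a nonterminal
  $F_\ell^m$ with five ground parameters. For $\ell\neq\fin$ its rule is
  \[F_\ell^m\,\vec x=\tT\oplus\bigoplus_{e:\ell\to\ell'}
    \bigl(F_{\ell'}^{m}\,\vec U_e^+\oplus F_{\ell'}^{-m}\,\vec U_e^-\bigr),\]
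  where $\bigoplus$ is the uniform choice among the one or two edges
  leaving $\ell$. The other rules are
  \[F_\fin^{1}\,\vec x=f\,x_3,\qquad F_\fin^{0}\,\vec x=(f\,x_3)\oplus\tT,
    \qquad F_\fin^{-1}\,\vec x=\tT.\]
  For a path $\pi$ starting at $\ell$ we define terms $V_\pi^m$ by
  induction. If $\pi$ is empty, $V_\pi^m=F_\ell^m\,\vec x$. If
  $\pi=e\pi'$, then $V_\pi^m$ is the right-hand side of the rule of
  $F_\ell^0$, with the two calls belonging to $e$ replaced by
  $V_{\pi'}^m[\vec U_e^+/\vec x]$ and $V_{\pi'}^{-m}[\vec U_e^-/\vec x]$
  respectively. Finally,
  \[M_\bullet=F_\init^0\,\vec C^{\,0},\qquad
    M_n=V_{\pi_n}^1[\vec C^{\,0}/\vec x].\]
\end{definition}

So $M_\bullet$ always runs in mode $0$, while $M_n$ tracks the signs
unless it deviates from the prefix $\pi_n$. Each round stops with
probability at least $\frac12$. Both programs therefore almost surely
reach a head normal form, which is either $\tT$ or $f\,C$ for a coin
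$C$. For such a program $M$ and a bounded function $\varphi$ on $[0,1]$,
let
\[I_\varphi(M)=\sum_C\hprob{M}{f\,C}\,\varphi(\beta(C)).\]

\begin{proposition}\label{prop:moments}
  If $\pi_n$ has no legal complete extension, then
  $I_\varphi(M_n)=I_\varphi(M_\bullet)$ for every bounded $\varphi$. If
  it has one, this equality fails for $\varphi(x)=x^j$, for some
  $j\in\Nat$.
\end{proposition}
\begin{proof}
  Let $\rho$ be a complete path of length $t$, and let
  $\sigma\in\{+,-\}^t$. Both programs follow $\rho$ with the signs
  $\sigma$ with probability $p_\rho=4^{-t}2^{-d}$, where $d$ counts the
  steps of $\rho$ taken from vertices with two outgoing edges. Note that
  $p_\rho$ does not depend on $\sigma$.

  By Lemma~\ref{lem:coins}, they then reach $F_\fin^m\,\vec C$, where
  $\vec C$ represents $z(\rho,\sigma)$ at time $t$. For $M_\bullet$ we
  have $m=0$. For $M_n$ we have $m=\sgn(\sigma)$ if $\rho$ extends
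  $\pi_n$. Otherwise $\rho$ deviates from $\pi_n$, since no edge leaves
  $\fin$, and $m=0$. In every mode, $f\,C_3$ is then output with
  probability $\frac{1+m}2$. Writing
  $\beta_t(a_1,a_2,b)=\frac12+\frac12\,64^{-t}b$, we obtain the
  absolutely convergent sum
  \[I_\varphi(M_n)-I_\varphi(M_\bullet)=\frac12\sum_{\rho}p_\rho
    \sum_\sigma\sgn(\sigma)\,\varphi\bigl(\beta_{|\rho|}(z(\rho,\sigma))\bigr),\]
  where $\rho$ ranges over the complete extensions of $\pi_n$.

  If $\rho$ is not legal, then $W_\rho=0$ by
  Proposition~\ref{prop:cancel}. This says that, for each point $z$, the
  numbers $\sgn(\sigma)$ with $z(\rho,\sigma)=z$ sum to zero. The inner
  sum thus vanishes, which proves the first claim.

  If there is a legal complete extension $\rho$, it is unique and ends
  with empty counters. Hence $W_\rho=\sum_br_bq^b$, where the integers
  $r_b$ are not all zero. For $\varphi(x)=x^j$ the difference is
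  \[\frac{p_\rho}2\sum_br_b\bigl(\tfrac12+\tfrac12\,64^{-|\rho|}b\bigr)^j.\]
  The finitely many bases are distinct and Vandermonde matrices are
  invertible, so this cannot vanish for all $j$.
\end{proof}

\subsection{Undecidability}
\begin{theorem}\label{thm:undec}
  The set of those $n$ such that $M_n\simeq M_\bullet$ is
  $\Pi^0_1$-complete. Hence $\Eq(1,1)$ is $\Pi^0_1$-hard, even when all
  the rules and one of the two initial programs are fixed.
\end{theorem}
\begin{proof}
  Let $M$ be $M_n$ or $M_\bullet$. We have $\mu_\tF(M)=0$ and
  $\mu_\tT(M)=1-I_1(M)$. For $s=\linapp{f}{[\tT^j,\tF^k]}$ we have
  $\mu_s(M)=I_\varphi(M)$, with $\varphi(x)=x^j(1-x)^k$. All other
  $\mu_s(M)$ are zero. By Theorem~\ref{thm:DL} and
  Proposition~\ref{prop:moments}, $M_n\simeq M_\bullet$ iff $\pi_n$ has
  no legal complete extension. The term $M_n$ is computable from $n$,
  and we conclude by Lemma~\ref{lem:minsky}.
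\end{proof}

The programs involved use only fair choices and five parameters, and no
nonterminal ever occurs in an argument. The result therefore carries
over to a very small fragment of probabilistic PCF.

\begin{corollary}
  In call-by-name probabilistic PCF over the Booleans, contextual
  equivalence at type $(\mathsf{Bool}\to\mathsf{Bool})\to\mathsf{Bool}$
  is undecidable, even if recursion is only used at first-order types.
\end{corollary}
\begin{proof}
  Read $o$ as $\mathsf{Bool}$, and compare $\lambda f.M_n$ with
  $\lambda f.M_\bullet$. In probabilistic coherence spaces, the
  denotation of a term is determined by the function it induces, and
  terms with the same denotation are contextually
  equivalent~\cite{DE11}. The least fixed point of our tail recursive
  rules is the sum over their finite runs. So $\lambda f.M$ sends $\phi$
  to $(1-I_1(M))\,\tT+I_\varphi(M)$, where
  $\varphi(x)=\phi(x\,\tT+(1-x)\,\tF)$ and $I_\varphi$ is taken
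  coordinatewise. If $\pi_n$ has no legal complete extension, the two
  denotations agree by Proposition~\ref{prop:moments}.

  Otherwise, let $j$ be the least exponent for which the equality in
  that proposition fails. Apply both terms to the function which
  evaluates its argument $j$ times, and returns $\tF$ if all the results
  are $\tT$ and diverges if not. The two probabilities of returning
  $\tF$ are different.
\end{proof}

\section{Bounded Schemes and Their Taylor Coefficients}\label{sec:bounded}
We now turn to what \emph{can} be computed. A resource term only
explores finitely many branches of a B\"ohm tree. If each branch uses
each argument boundedly many times, then only finitely many Taylor
coefficients of each nonterminal are relevant to it.

\subsection{The Definition}
We use a graded type system in the style of~\cite{LMO22,DFP26}.

\begin{definition}
  \Def{Bounded types} are given by
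  \[A,B::=o\mid{!_r}(A_1\amp\dots\amp A_k)\multimap B\qquad(r,k\geq1),\]
  the second form refining the simple type $A_1\to\dots\to A_k\to B$.
  Constants have type $o$, and the other terminals have type
  ${!_1}(o\amp\dots\amp o)\multimap o$. Suppose that each nonterminal
  has been given a bounded type. If that of $F$ is
  ${!_{r_1}}(\cdots)\multimap\dots\multimap{!_{r_n}}(\cdots)\multimap o$,
  the parameters of $F$ receive bounded types and are divided into $n$
  \Def{blocks}. Judgements $u\vdash R:A$, with $u\in\Nat^n$, are derived
  as follows.
  \begin{itemize}
  \item A terminal or a nonterminal has its type under every $u$.
  \item A parameter in block $i$ has its type under every $u$ with
    $u_i\geq1$.
  \item If $u\vdash R:o$ and $u\vdash R':o$, then
    $u\vdash R\oplus_pR':o$.
  \item If $u\vdash R:{!_r}(A_1\amp\dots\amp A_k)\multimap B$ and
    $v\vdash R_j:A_j$ for all $j$, then
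    $u+rv\vdash R\,R_1\dots R_k:B$.
  \end{itemize}
  A \Def{bounded scheme} is a scheme together with such an assignment of
  types, for which $(r_1,\dots,r_n)\vdash R_F:o$ holds for each $F$, and
  the initial program has type $o$ (with $n=0$).
\end{definition}

When working with a bounded scheme we only consider typed terms. In the
absence of parameters the grades impose no constraint, so typed programs
are closed under reduction and under taking children.

\begin{example}\label{ex:bounded}
  Every scheme of order one is bounded: put all the parameters of a
  nonterminal into one block of grade $1$. The second-order rules
  $G\,g=g\,(g\,\tT)\oplus G\,(H\,g)$ and $H\,g\,x=g\,(f\,x)$ are bounded
  too, the parameter of $G$ having grade $2$. They cease to be so if the
  second rule becomes $H\,g\,x=g\,(g\,x)$.
\end{example}

\subsection{Polynomial Observables}
We need slightly more than individual coefficients, namely certain
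infinite sums over the nodes of a B\"ohm tree.

\begin{definition}
  A \Def{polynomial observable} consists of a finite set $J$, weights
  $w:J\to\{1,2,\dots\}$, and a polynomial $\sem a_c$ for each terminal
  $a$ and each $c\in J$. If $a$ has arity $k$, the variables of
  $\sem a_c$ are the $X_{i,c'}$ with $1\leq i\leq k$ and $c'\in J$, and
  $X_{i,c'}$ has weight $w(c')$. We require $\sem a_c$ to have
  nonnegative rational coefficients and weighted degree at most $w(c)$.
  The \Def{value} of the observable is the least function $\val$ from
  programs to $[0,\infty]^J$ such that
  \begin{equation}\label{eq:val}
    \val(M)=\sum_{a,\vec N}\hprob{M}{a\,\vec N}\;
      \sem a\bigl(\val(N_1),\dots,\val(N_k)\bigr).
  \end{equation}
\end{definition}

The next proof works in a finite-dimensional part of the weighted
relational model~\cite{LMMP13}, as is done for termination
in~\cite{DFP26}. The weights $w$ are what allows it to handle terminals
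which use their arguments nonlinearly.

\begin{theorem}\label{thm:observable}
  Given a bounded scheme, a program $M$ and a polynomial observable, one
  can compute a definition of $\val(M)$ in the first-order theory of the
  real field, with $\infty$ coded as $-1$.
\end{theorem}
\begin{proof}
  We first associate a finite weighted set $|A|$ to each bounded type,
  and put $\sem A=[0,\infty]^{|A|}$. Let $|o|=J$. The elements of
  $|{!_r}(A_1\amp\dots\amp A_k)\multimap B|$ are the pairs $(\alpha,b)$,
  where $b\in|B|$ and $\alpha$ is a monomial of weighted degree at most
  $r\,w(b)$ in variables indexed by $|A_1|\uplus\dots\uplus|A_k|$. We
  set $w(\alpha,b)=w(b)$. This set is finite because weights are
  positive. Application is defined by
  \[(\phi\cdot\vec d\,)_b=\sum_\alpha\phi_{\alpha,b}\;\alpha(\vec d\,).\]
  The coefficients of $\sem a$ form an element of the interpretation of
  the type of $a$.

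  Let $\xi$ assign to each nonterminal an element of the interpretation
  of its type. Interpreting choices as convex combinations, each term
  with $u\vdash R:A$ denotes a family $\sem R_\xi$, indexed by $|A|$, of
  formal polynomials in the coordinates of the parameters. We claim that
  its component $c$ has weighted degree at most $u_i\,w(c)$ in the
  variables of block $i$. This is proved by induction on the typing
  derivation. The only nontrivial case is application, where the summand
  indexed by $\alpha$ has degree at most
  $u_i\,w(b)+v_i\,r\,w(b)=(u+rv)_i\,w(b)$.

  By the claim, the coefficients of $\sem{R_F}_\xi$ form an element
  $\Phi(\xi)_F$ of the interpretation of the type of $F$. The map $\Phi$
  acts on a finite power of $[0,\infty]$, and is given by computable
  polynomials with nonnegative rational coefficients. Its least fixed
  point is $\xi^*=\sup_n\Phi^n(0)$. Being the least fixed point of
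  $\Phi$ is a first-order property, and $\sem M_{\xi^*}$ is a computable
  polynomial in $\xi^*$. It remains to prove that
  $\sem M_{\xi^*}=\val(M)$.

  Both $\nu=\val$ and $\nu=\sem\cdot_{\xi^*}$ satisfy
  \begin{equation}\label{eq:steps}
  \begin{gathered}
    \nu(F\,\vec N)=\nu(R_F[\vec N/\vec x]),\qquad
    \nu(M\oplus_pN)=p\,\nu(M)+(1-p)\,\nu(N),\\
    \nu(a\,N_1\dots N_k)=\sem a\bigl(\nu(N_1),\dots,\nu(N_k)\bigr).
  \end{gathered}
  \end{equation}
  Unfolding the first two equations $n$ times and letting $n$ grow gives
  $\sem M_{\xi^*}\geq\sum_h\hprob Mh\sem h_{\xi^*}$. Thus
  $\sem\cdot_{\xi^*}$ is a prefixed point of~\eqref{eq:val}, and
  $\sem M_{\xi^*}\geq\val(M)$.

  For the converse, define a relation between $\sem A$ and the terms of
  type $A$ without parameters. At type $o$, let $d\preceq N$ iff
  $d\leq\val(N)$. At other types, let $\phi\preceq N$ iff
  $\phi\cdot\vec d\preceq N\,\vec N'$ whenever $\vec d\preceq\vec N'$
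  componentwise. Suppose that $\xi_F\preceq F$ for all $F$, as is the
  case for $\xi=0$. By~\eqref{eq:steps} and monotonicity we have
  $\sem a\preceq a$, and induction on $R$ shows that
  $\sem R_\xi(\vec d\,)\preceq R[\vec N/\vec x]$ whenever
  $\vec d\preceq\vec N$. Taking $R=R_F$ and using the first equation
  of~\eqref{eq:steps}, we get $\Phi(\xi)_F\preceq F$. Hence
  $\sem M_{\Phi^n(0)}\leq\val(M)$ for all $n$, and we conclude by
  continuity.
\end{proof}

Recall that the first-order theory of the real field is decidable, and
that the reals it defines are algebraic~\cite{T51}.

\begin{corollary}\label{cor:algebraic}
  For a program $M$ of a bounded scheme, each $\mu_s(M)$ is an algebraic
  number which can be computed exactly. Equivalence of bounded schemes
  is in $\Pi^0_1$.
\end{corollary}
\begin{proof}
  Let $J$ be a finite closed set of resource terms, weighted by size.
  For $s=\linapp{a}{\bag s_1\dots\bag s_k}$ in $J$, let
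  $\sem a_s=\prod_i\prod_{u\in\bag s_i}X_{i,u}$, and let $\sem{a'}_s=0$
  for $a'\neq a$. The monomial has weighted degree $w(s)-1$, so this is
  a polynomial observable. Comparing~\eqref{eq:val} with~\eqref{eq:mu},
  we get $\val(M)_s=\mu_s(M)$ by induction on $s$. Each equation
  $\mu_s(M)=\mu_s(N)$ is therefore decidable, and Theorem~\ref{thm:DL}
  gives the second claim.
\end{proof}

Together with Theorem~\ref{thm:undec}, this shows that the Taylor
expansion cannot be effectively truncated: no computable function of two
inequivalent first-order schemes bounds the size of a smallest resource
term separating them.

\section{On Bounded Schemes and Finite-State Trees}\label{sec:finite}
Throughout this section we are given a scheme of order zero, with
initial program $N_0$. Let $\calN$ be the finite set of ground subterms
of $N_0$ and of the right-hand sides of its rules. This set is closed
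under reduction and under taking children. Reduction on $\calN$ is a
finite Markov chain, so the numbers $\hprob Nh$ and $\mu_s(N)$ are
computable rationals for $N\in\calN$.

\subsection{Laws}
\begin{definition}
  Let $\calS$ be a finite closed set of resource terms, and write
  $\mu_\calS(M)=(\mu_s(M))_{s\in\calS}$. The \Def{profile} of
  $a\,N_1\dots N_k$ is the point $(\mu_\calS(N_1),\dots,\mu_\calS(N_k))$
  of a copy $E_a$ of $([0,1]^\calS)^k$. The \Def{law} $\law_\calS(M)$ is
  the subprobability distribution on $E=\biguplus_{a\in\Sigma}E_a$ of
  the profile of the head normal form of $M$.
\end{definition}

The moments of a law are Taylor coefficients. Indeed, consider the
function on $E$ which is the monomial
$\prod_i\prod_{u\in\bag s_i}X_{i,u}$ on $E_a$ and is zero elsewhere.
By~\eqref{eq:mu}, its integral against $\law_\calS(M)$ is $\mu_s(M)$,
for $s=\linapp a{\bag s_1\dots\bag s_k}$. Since $\calS$ is closed, it
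follows in particular that $\law_\calS(M)$ determines $\mu_\calS(M)$.

If $Q$ is a polynomial in variables indexed by resource terms, we write
$Q(M)$ for its value at the numbers $\mu_s(M)$.

\begin{lemma}\label{lem:law}
  Given $\calS$ and $N\in\calN$, one can compute a sum of squares $Q_N$
  of rational polynomials such that, for every program $M$ of every
  scheme over $\Sigma$, $Q_N(M)=0$ iff $\law_\calS(M)=\law_\calS(N)$. In
  particular, $M\simeq N$ implies $\law_\calS(M)=\law_\calS(N)$.
\end{lemma}
\begin{proof}
  The support $Z$ of $\law_\calS(N)$ is a finite set of rational points,
  with rational masses $p_z$. Let $\chi$ be given on each $E_a$ by
  $\prod_{z\in Z\cap E_a}\|X-z\|^2$. This function is nonnegative, and
  vanishes exactly on $Z$. For $z\in Z$, interpolation provides a
  function $\chi_z$, given by a rational polynomial on each $E_a$, which
  is $1$ at $z$ and $0$ on the rest of $Z$. Put
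  \[Q_N(M)=\Bigl(\int\chi\,d\law_\calS(M)\Bigr)^2+
    \sum_{z\in Z}\Bigl(\int\chi_z\,d\law_\calS(M)-p_z\Bigr)^2.\]
  Each integral is a finite rational linear combination of numbers
  $\mu_s(M)$. The first square vanishes iff $\law_\calS(M)$ is supported
  in $Z$. In that case, the others vanish iff its masses are the $p_z$.
  Finally, $M\simeq N$ gives $Q_N(M)=Q_N(N)=0$.
\end{proof}

\begin{lemma}\label{lem:children}
  If $M\simeq N$ and $N\in\calN$, then every descendant of $M$ is
  equivalent to a member of $\calN$.
\end{lemma}
\begin{proof}
  It suffices to consider children. Let $\hprob Mh>0$, and let
  $\calS_1\subseteq\calS_2\subseteq\cdots$ be finite closed sets
  exhausting the resource terms. By Lemma~\ref{lem:law}, for each $j$
  the $\calS_j$-profile of $h$ is that of a head normal form in $\calN$.
  Since $\calN$ is finite, a single $h'\in\calN$ works for infinitely
  many $j$. By Theorem~\ref{thm:DL}, each argument of $h$ is equivalent
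  to the corresponding argument of $h'$.
\end{proof}

\begin{lemma}\label{lem:stable}
  One can compute a finite closed set $\calS$ such that, for all
  $N,N'\in\calN$, $\mu_\calS(N)=\mu_\calS(N')$ implies
  $\law_\calS(N)=\law_\calS(N')$.
\end{lemma}
\begin{proof}
  The property is decidable for each $\calS$, so it is enough to show
  that some $\calS$ has it. By Theorem~\ref{thm:DL}, there is a finite
  closed $\calS$ separating all the inequivalent pairs in $\calN$. For
  this set, $\mu_\calS(N)=\mu_\calS(N')$ implies $N\simeq N'$, and
  Lemma~\ref{lem:law} applies.
\end{proof}

\subsection{A Local Criterion}
Fix $\calS$ as in Lemma~\ref{lem:stable}, and let
$Q=\prod_{N\in\calN}Q_N$. Then $Q(M)\geq0$ for every $M$, with equality
iff $M$ has the same law as some member of $\calN$. As for bisimilarity
with finite systems~\cite{JKM01,BKS08}, equivalence with $N_0$ can be
reduced to a condition on each descendant separately.

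\begin{proposition}\label{prop:local}
  We have $M\simeq N_0$ iff $\mu_\calS(M)=\mu_\calS(N_0)$ and $Q(M')=0$
  for every descendant $M'$ of $M$.
\end{proposition}
\begin{proof}
  The conditions are necessary, by Theorem~\ref{thm:DL} and
  Lemmas~\ref{lem:law} and~\ref{lem:children}. Suppose that they hold.
  Let $\mathcal D$ consist of $\calN$ and of the descendants of $M$, so
  that $\mathcal D$ is closed under taking children. Every member of
  $\mathcal D$ has the same law, hence also the same $\mu_\calS$, as a
  member of $\calN$. By the choice of $\calS$, it follows that
  $\law_\calS$ is a function of $\mu_\calS$ on $\mathcal D$.

  We prove by induction on $s$ that every $\mu_s$ is a function of
  $\mu_\calS$ on $\mathcal D$. Let $M'\in\mathcal D$. By the induction
  hypothesis, the product in~\eqref{eq:mu} is a fixed function of the
  profile of the head normal form. So $\mu_s(M')$ depends only on
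  $\law_\calS(M')$, and thus only on $\mu_\calS(M')$. In particular
  $\mu_s(M)=\mu_s(N_0)$ for all $s$.
\end{proof}

There may be infinitely many descendants. However, nonnegative numbers
all vanish iff a positively weighted sum of them does, a device also
used for weighted automata~\cite{KMOWW12}. In our case, such a sum is
given by a polynomial observable.

\begin{theorem}\label{thm:dec}
  Equivalence between a bounded scheme of any order and a scheme of
  order zero is decidable.
\end{theorem}
\begin{proof}
  Let $M$ be the initial program of the bounded scheme. Write
  $Q=Q^+-Q^-$, where $Q^+$ and $Q^-$ have nonnegative rational
  coefficients. Take the observable from the proof of
  Corollary~\ref{cor:algebraic}, for a finite closed set containing the
  indices of all the variables of $Q$. Add two coordinates $+$ and $-$,
  with a weight larger than the weighted degrees of $Q^+$ and $Q^-$. For
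  a terminal $a$ of arity $k\geq1$, let
  \[\sem a_\pm=\frac1{2k}\sum_{i=1}^k
    \Bigl(Q^\pm\bigl((X_{i,s})_s\bigr)+X_{i,\pm}\Bigr),\]
  and let $\sem a_\pm=0$ for constants. This is again a polynomial
  observable, and its old coordinates still compute the numbers $\mu_s$.

  To compute the new ones, consider the following positive linear
  operator on functions $\gamma$ from programs to reals:
  \[(\mathsf K\gamma)(M')=\sum_{a\,N_1\dots N_k,\ k\geq1}
    \hprob{M'}{a\,N_1\dots N_k}\;\frac1{2k}\sum_{i=1}^k\gamma(N_i).\]
  By~\eqref{eq:val}, $\val(\cdot)_\pm$ is the least nonnegative solution
  of $\gamma=\mathsf K(Q^\pm+\gamma)$, which is
  $\sum_{n\geq1}\mathsf K^nQ^\pm$. This sum is finite, since $Q^\pm$ is
  bounded on programs and $\mathsf K$ has norm at most $\frac12$ for the
  supremum norm. Therefore
  \[Q(M)+\val(M)_+-\val(M)_-=\sum_{n\geq0}(\mathsf K^nQ)(M).\]
  The right-hand side is a combination of the numbers $Q(M')\geq0$, in
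  which $M'$ has a positive coefficient exactly when it is a descendant
  of $M$. By Proposition~\ref{prop:local}, we have $M\simeq N_0$ iff
  $\mu_\calS(M)=\mu_\calS(N_0)$ and the left-hand side is zero. By
  Theorem~\ref{thm:observable}, this is a computable sentence in the
  theory of the real field.
\end{proof}

\subsection{The Classification}
One case remains, and it follows from a known result: it is undecidable
whether a scheme of order two, over a single constant $\mathsf e$,
reaches $\mathsf e$ with probability one~\cite[Section~3]{KDG20}. (The
diverging constant used there is a nonterminal with the rule
$\Omega=\Omega$.) Putting everything together gives our main theorem.

\begin{theorem}
  Let $m,n\in\Nat$.
  \begin{enumerate}
  \item The problem $\Eq(m,n)$ is decidable iff $m+n\leq1$.
  \item Its restriction to bounded schemes is decidable if $m=0$ or
    $n=0$, and is $\Pi^0_1$-complete otherwise. In particular,
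    $\Eq(1,1)$ is $\Pi^0_1$-complete.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Schemes of order one are bounded (Example~\ref{ex:bounded}). The
  second claim thus follows from Theorem~\ref{thm:dec},
  Theorem~\ref{thm:undec} and Corollary~\ref{cor:algebraic}, and it
  gives the first one when $m+n\leq1$ or $m,n\geq1$. In the remaining
  case one order is zero and the other is at least two. Over
  $\Sigma=\{\mathsf e\}$ we have $M\simeq\mathsf e$ iff
  $\hprob M{\mathsf e}=1$, which is undecidable at order two.
\end{proof}

\section{Conclusion}
We have located the boundary of decidability for the equational theory
which probabilistic B\"ohm trees and Taylor normal forms induce on
recursion schemes. Both of our results come from reading Taylor
coefficients as moments. Finitely many moments recognise a given
finitely supported distribution, which is why finite-state
specifications can be checked. First-order recursion already produces
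distributions with infinite support, and the difference of two of them
can encode an arbitrary computation.

Some natural questions are not settled here. Our reduction uses five
parameters, and we do not know the least number which makes the problem
undecidable. We do not know whether one can decide if a first-order
probabilistic scheme is equivalent to \emph{some} finite-state one.
Finally, the cancellation relies on the commutativity of probabilistic
choice, so it says nothing about deterministic schemes of order two.

\end{document}
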